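\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\br}[2]{[\,#1\mid #2\,]}

\begin{document}

\title{The CataLAnKe theorem from the definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedmann, Hanlon, Stanley and Wachs proved that the multilinear part of the free $n$-Lie algebra on $2n-1$ generators is the Specht module $S^{2^{n-1}1}$. We prove this by a short induction that removes two letters at a time. The isomorphism is obtained from the definitions of the two modules, with no theorem of representation theory. The same induction gives their finer theorem on the eigenspaces of the Jacobi operator.
\end{abstract}

\maketitle

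\section{Introduction}

An \emph{$n$-Lie algebra} \cite{Fi}, also called a Filippov algebra or LAnKe, is a complex vector space with an antisymmetric $n$-linear bracket satisfying
\begin{equation}\label{jacobi}
[[a_1,\dots,a_n],b_1,\dots,b_{n-1}]
=\sum_{j=1}^n[a_1,\dots,a_{j-1},[a_j,b_1,\dots,b_{n-1}],a_{j+1},\dots,a_n].
\end{equation}
Let $X$ be a set of $2n-1$ letters. The symmetric group $\Sym_X$ acts by relabelling on the multilinear component $\rho_{n,2}$ of the free $n$-Lie algebra on $X$.

We define Specht modules as in \cite{FHSW}. Fill the Young diagram of $\lambda$ with the letters of $X$ to get a tableau $t$. Let $r_t\in\C\Sym_X$ be the sum of the permutations preserving each row, and $c_t$ the signed sum of those preserving each column. Then $S^\lambda=\C\Sym_X\,r_tc_t$.

\begin{theorem}[{\cite[Theorem 1.3]{FHSW}}]\label{main}
For all $n\ge2$, the $\Sym_{2n-1}$-module $\rho_{n,2}$ is isomorphic to $S^{2^{n-1}1}$. Its dimension is the Catalan number $\frac1{n+1}\binom{2n}{n}$.
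\end{theorem}

Let $V(X)$ be the space of multilinear bracket monomials on $X$ subject to antisymmetry alone. The \emph{Jacobi operator} $\varphi$ on $V(X)$ sends the left side of \eqref{jacobi} to the left side minus the right side.

\begin{theorem}[{\cite[Theorem 2.4]{FHSW}}]\label{eigen}
The operator $\varphi$ is diagonalizable, with the $n$ distinct eigenvalues
\[
w_i=1+(-1)^{n-i}(n-i),\qquad 0\le i\le n-1.
\]
The $w_i$-eigenspace is isomorphic to $S^{2^i1^{2n-1-2i}}$.
\end{theorem}

\subsection*{Earlier proofs}
The known routes to Theorem~\ref{main} are of four kinds.
\begin{itemize}
\item The original proof \cite{FHSW} decomposes $V(X)$ by Young's rule and applies Schur's lemma. It then finds each eigenvalue by a signed count of terms in a Young symmetrizer. That computation was corrected and generalized in \cite{FHW1}. Brauner and Friedmann \cite{BF} diagonalize a different operator, and Maliakas, Metzaki and Stergiopoulou \cite{MMS} treat more general relations using representations of the general linear group.
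\item A second proof \cite[\S3]{FHSW} is brief because it quotes two results: an equivalent form of \eqref{jacobi} \cite[Appendix 1]{AI}, and the presentation of Specht modules by single-exchange Garnir relations \cite[\S7.4]{Fu}.
\item Tipton \cite{T} recovers the theorem, in operadic form, using the known spectrum of the odd graphs.
\item The theorem also follows from the stabilization theorem of Friedmann, Hanlon and Wachs \cite{FHW2}, which rests on their theory of tree Specht modules.
\end{itemize}
In related earlier work, Rotkiewicz \cite{R} described the two-bracket identities of antisymmetric $n$-ary algebras by means of representation theory.

\subsection*{What is new}
The theorems are known; our contribution is the proof. It needs no decomposition of $V(X)$ in advance, no Schur's lemma, no Garnir presentation and no graph spectrum. The isomorphism in Theorem~\ref{main} does not even use the irreducibility of Specht modules. The eigenvalue computation consists of one cancellation of two terms and the sign of one permutation. We quote only two textbook facts: the hook length formula, to evaluate the dimension, and the irreducibility of Specht modules, for Theorem~\ref{eigen}.

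The idea behind part (a) of the lemma below is classical: fixing one argument of an $n$-Lie bracket gives an $(n-1)$-Lie bracket \cite{Fi}, \cite[Proposition 43]{AI}. It is applied to free algebras in \cite[\S3.2]{FHW2}. Our observation is that the polarized form of this operation produces all of $V(X)$ except the alternating sum, and that iterating it produces the Specht module exactly as defined above.

\section{Proof of Theorem \ref{main}}\label{proof}

For words $a=a_1\cdots a_n$ and $b=b_1\cdots b_{n-1}$ that together list $X$, write
\[
\br{a}{b}=[[a_1,\dots,a_n],b_1,\dots,b_{n-1}].
\]
A multilinear monomial on $X$ has exactly two brackets, and the inner one can be moved to the front. So $V(X)$ is generated by the \emph{symbols} $\br ab$, subject only to antisymmetry on each side of the bar. Choosing one symbol for each possible set of letters left of the bar gives a basis. The right side of \eqref{jacobi} is
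\[
J\br ab=\sum_{j=1}^n(-1)^{j-1}\br{a_jb}{a^{(j)}},
\]
where $a^{(j)}$ is $a$ with $a_j$ deleted. This expression is antisymmetric in $a$ and in $b$, so it defines an operator $J$ on $V(X)$, which commutes with relabelling. The only multilinear instances of \eqref{jacobi} on $X$ are those whose arguments are letters. Hence
\[
\rho_{n,2}=V(X)/\varphi V(X),\qquad \varphi=1-J.
\]
We also allow $n=1$, where there is a single symbol $\br z{}$ and $J=1$.

There are two ways of making vectors that we shall use. One is to apply $\Alt_X=\sum_{\sigma\in\Sym_X}\sgn(\sigma)\sigma$. The other is to insert two distinct letters $x,y\in X$ symmetrically:
\[
\iota_{xy}\colon V(X\setminus\{x,y\})\to V(X),\qquad
\iota_{xy}\br ab=\br{ax}{by}+\br{ay}{bx}.
\]

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(a)] $J\iota_{xy}=\iota_{xy}J$.
\item[(b)] $J\Alt_X=(-1)^{n-1}n\Alt_X$ on $V(X)$.
\item[(c)] The images of $\Alt_X$ and of the maps $\iota_{xy}$ together span $V(X)$.
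\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the definition of $J$,
\[
J\br{ax}{by}=\sum_{j=1}^{n-1}(-1)^{j-1}\br{a_jby}{a^{(j)}x}\;+\;(-1)^{n-1}\br{xby}{a}.
\]
Add the same equation with $x$ and $y$ interchanged. The last terms cancel by antisymmetry, and what remains on the right is $\iota_{xy}J\br ab$.

(b) The word $a_j\,b\,a^{(j)}$ arises from $ab$ by moving $a_j$ to the front and then swapping two blocks of length $n-1$. This permutation has sign $(-1)^{j-1}(-1)^{n-1}$. So $\Alt_X$ sends each of the $n$ signed terms of $J\br ab$ to $(-1)^{n-1}\Alt_X\br ab$. Since $J$ commutes with $\Alt_X$, this proves (b).

(c) Let $u$ be a symbol. If $x$ and $y$ are on the same side of the bar, then $u+(x\,y)u=0$. If they are on opposite sides, then $u+(x\,y)u$ is in the image of $\iota_{xy}$. Thus, modulo the images of the $\iota_{xy}$, every transposition acts as $-1$. Therefore $\Alt_Xu\equiv(2n-1)!\,u$ modulo these images.
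\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (c) and induction on $n$, the space $V(X)$ is spanned by the vectors
\begin{equation}\label{vec}
\iota_{x_iy_i}\cdots\iota_{x_1y_1}\Alt_Z\br ab,\qquad 0\le i\le n-1.
\end{equation}
Here $x_1,y_1,\dots,x_i,y_i$ are distinct, and $\br ab$ is a symbol on the set $Z$ of the remaining $2(n-i)-1$ letters. Let $E_i$ be the span of the vectors \eqref{vec} with a given $i$. By (a) and (b), $\varphi$ acts on $E_i$ as the scalar $1-(-1)^{n-i-1}(n-i)=w_i$. These scalars are distinct, and $w_{n-1}=0$. Hence
\begin{equation}\label{dec}
V(X)=E_0\oplus\dots\oplus E_{n-1}
\qquad\text{and}\qquad
\rho_{n,2}\cong E_{n-1}.
\end{equation}

For $i=n-1$, the set $Z$ consists of one letter $z$, and \eqref{vec} equals
\[
\prod_{j=1}^{n-1}\bigl(1+(x_j\,y_j)\bigr)\,u=r_tu,
\qquad u=\br{zx_1\cdots x_{n-1}}{y_1\cdots y_{n-1}},
\]
where $t$ is the tableau with rows $x_1y_1,\dots,x_{n-1}y_{n-1},z$. These vectors are relabellings of one another, so $E_{n-1}=\C\Sym_X\,r_tu$ for any one of them. The two sides of $u$ are the two columns of $t$, so $\sigma u\mapsto\sigma c_t$ respects antisymmetry and defines a module map $V(X)\to\C\Sym_X$. This map is injective, because distinct basis symbols go to signed sums over disjoint cosets of the column group. It carries $E_{n-1}$ onto $\C\Sym_X\,r_tc_t=S^{2^{n-1}1}$.

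Finally, the hook length formula gives the dimension
\[
\frac{2\,(2n-1)!}{(n+1)!\,(n-1)!}=\frac1{n+1}\binom{2n}n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{eigen}}\label{others}

In view of \eqref{dec}, it remains to show that $E_i\cong S^{2^i1^{2n-1-2i}}$. Fix a vector $v$ of the form \eqref{vec}; its relabellings span $E_i$. Let $t$ be the tableau whose first column is $x_1,\dots,x_i$ followed by the letters of $Z$, and whose second column is $y_1,\dots,y_i$. Then
\[
v=r_t\Alt_Zu,\qquad
r_t=\prod_{j=1}^i\bigl(1+(x_j\,y_j)\bigr),\qquad
u=\br{ax_1\cdots x_i}{by_1\cdots y_i}.
\]
For $\sigma\in\Sym_X$, antisymmetry shows that $\sgn(\sigma)\sigma u$ depends only on the set $A$ of letters left of the bar in $\sigma u$. Call this vector $u_A$. The $u_A$ form a basis of $V(X)$. Up to positive factors,
\begin{itemize}
\item $c_tu$ is the sum of the $u_A$ for which $A$ contains no $y_j$;
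\item $\Alt_Zu$ is the part of that sum for which $A$ contains every $x_j$.
\end{itemize}
Each omitted term has some pair $x_j,y_j$ right of the bar, so it is killed by $r_t$. Thus $r_tc_tu$ is a positive multiple of $v$.

Also $v\ne0$. Indeed, the identity term of $r_t$ contributes $\Alt_Zu\neq0$, and every other term of $r_t$ moves some $y_j$ left of the bar, so cannot cancel it. Hence $g\mapsto gu$ maps $S^{2^i1^{2n-1-2i}}=\C\Sym_X\,r_tc_t$ onto the nonzero module $E_i$. Since Specht modules over $\C$ are irreducible, this map is an isomorphism.\qed

\section{Remarks}

\subsection*{Other fields}
The isomorphism of Section~\ref{proof} holds, with the same proof, over any field of characteristic greater than $2n-1$. We divided only by $(2n-1)!$, and the differences $w_i-w_j$ for $i\neq j$ are nonzero integers of absolute value at most $2n-1$.

\subsection*{All two-column shapes}
The argument also proves the generalization of Theorem~\ref{eigen} in \cite[Theorem 2.5]{FHW1}. Take symbols $\br ab$ with $p$ letters on the left and $q\le p$ on the right. Let $J\br ab$ be the sum of the $\binom pq$ symbols obtained by exchanging $b$ with $q$ letters of $a$, keeping the order of each exchanged set. For $(p,q)=(n,n-1)$ this is the operator above.

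In (a), the exchanges that leave $x$ and $y$ together on the left cancel, and the others give $\iota_{xy}J$. In (b), each exchange is a product of $q$ transpositions, so the scalar is $(-1)^q\binom pq$. Part (c) and Section~\ref{others} carry over with $p+q$ in place of $2n-1$, and the induction stops at $q=0$. So the space is the sum of submodules $S^{2^i1^{p+q-2i}}$, $0\le i\le q$, on which $1-J$ acts as $1-(-1)^{q-i}\binom{p-i}{q-i}$.

\subsection*{Odd graphs}
In the basis $u_A$, the operator $(-1)^{n-1}J$ is the adjacency matrix of the odd graph, which is the connection used in \cite{T}. The vectors \eqref{vec} then become the classical eigenvectors of the Johnson scheme built from products of differences (see, for example, \cite{Fl}).

\end{document}
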